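\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\nm}[1]{\left\Vert #1\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
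\allowdisplaybreaks

\title{Sharp Sample Complexity for Separation and Super-Resolution\\ of Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of $K$ point sources from a superposition of their convolutions with several band-limited point spread functions, whose Fourier coefficients are independent uniform phases. Li and Chi proved that atomic norm minimization succeeds with a bandwidth that is quadratic in $K$, or linear up to two logarithmic factors if the amplitudes have random signs. Under the same separation condition, and for arbitrary amplitudes, we prove that a bandwidth of order $K\log(K/\eta)/\log\log(K/\eta)$ gives exact and stable recovery with probability $1-\eta$. For stable recovery this order is optimal for all $K$ and all $\eta<1/4$, among all estimators. For exact recovery by atomic norm minimization it is optimal whenever $\eta$ is polynomially small in $K$. The main tool is a small-ball estimate for the value of a random convex program.
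\end{abstract}

\textbf{Keywords:} super-resolution, atomic norm minimization, mixture models, sample complexity, small-ball probability

\section{Introduction}

A sensor often records several families of point sources at once, each blurred in its own way. With $I$ such families, or \emph{modalities}, the recorded signal is
\begin{equation}\label{eq:time}
y(t)=\sum_{i=1}^{I}\sum_{k=1}^{K_i}a_{ik}\,g_i(t-\tau_{ik})+w(t).
\end{equation}
Here $g_i$ is a known band-limited point spread function and $w$ is noise. The amplitudes $a_{ik}\in\C$ and the locations $\tau_{ik}\in[0,1)$ are unknown, and the locations are not confined to a grid. The task is to assign each source to its modality and to locate it. We ask how much bandwidth this takes, as a function of the total number of sources $K=K_1+\dots+K_I$ and of the tolerated failure probability $\eta$.

\subsection{Motivating Applications}

Model \eqref{eq:time} describes three-dimensional single-molecule imaging, spike sorting and multi-user channel identification; see \cite{LiChi,ChiDaCosta}. The last of these is closest to the random model studied here. The function $g_i$ is then the signature of the $i$th user, which the designer may draw at random. The amplitudes are path gains, which the designer does not control. A guarantee that makes no assumption on the amplitudes is therefore desirable.

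\subsection{Related Work and Our Contributions}

For one modality with cut-off frequency $2M$, Cand\`es and Fernandez-Granda \cite{CFG} showed that total variation minimization recovers all sources separated by $1/M$. Li and Chi \cite{LiChi} treated two modalities with random point spread functions, using a convex program that they named \emph{AtomicDemix}. Their main theorem gives exact recovery under the same separation, provided that
\begin{equation}\label{eq:old1}
M\ge C\max\left\{\log^2\frac{MK}{\eta},\ K\log\frac{MK}{\eta},\ K^2\log\frac{K}{\eta}\right\}.
\end{equation}
If the signs of the amplitudes are independent and symmetric, as in the work of Tang et al.\ \cite{TBSR}, their condition becomes
\begin{equation}\label{eq:old2}
M\ge C\max\left\{\log^2\frac{MK}{\eta},\ K\log\frac{K}{\eta}\,\log\frac{MK}{\eta}\right\}.
\end{equation}
We know of no later improvement for this model. In the neighboring model of independent random features, Poon, Keriven and Peyr\'e \cite{PKP} removed the random signs by a golfing scheme, with a sample complexity that again has two logarithmic factors. On a grid, the standard guarantee for a fixed signal has one logarithmic factor \cite{CRT,CandesPlan}; see \cite{MRW,BIK} for guarantees that hold for all signals at once. Chen et al.\ \cite{Chen} recently removed the logarithm for subsampled unitary matrices when the support is random. Our locations and amplitudes are both arbitrary. The results are the following.
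\begin{itemize}
\item In the noise-free case, for any fixed number of modalities, AtomicDemix is exact as soon as $M$ is of order $K\log(K/\eta)/\log\log(K/\eta)$. This improves both \eqref{eq:old1} and \eqref{eq:old2}, and is below the single-logarithm rate.
\item In the noisy case, under the same condition, adversarial noise is amplified by a factor of order at most $\log^{3/8}(M/\eta)$. The factor in \cite{LiChi} is $\sqrt{MK^3\log M}$, under condition \eqref{eq:old1}.
\item The condition is necessary, up to a constant, for stable recovery by any estimator. It is also necessary for exact recovery by AtomicDemix when $\eta\le K^{-a}$ for a fixed $a>0$. For noise-free recovery with larger $\eta$ a gap remains, which we describe in Section~\ref{sec:conclusion}.
\end{itemize}

The proof does not construct a random dual certificate. It bounds the descent directions directly and combines several known ideas. The deterministic part uses the certificate of \cite{CFG} and the near/far analysis of \cite{CFGnoisy,TBR}. From Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann \cite{GMPT} we take a chaining inequality, and the device of replacing $L^1$ by a uniformly convex space $L^r$. The new ingredient is Proposition~\ref{prop:smallball}. It brings a small-ball property, in the spirit of \cite{LecueMendelson}, into a Lindeberg replacement \cite{Chatterjee} with a leave-one-out minimizer \cite{ElKaroui}. The lower bounds use Dirac combs, as in \cite{DonohoStark,CRT}.

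\subsection{Organization and Notations}

Section~\ref{sec:results} states the model and the three theorems. They are proved in Sections~\ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3}, and Section~\ref{sec:conclusion} concludes. The appendices contain the results that we quote and the proofs of two propositions.

We write $j=\sqrt{-1}$, $(\cdot)^H$ for the conjugate transpose, $\odot$ for the entrywise product, and $\boldsymbol 1_B$ for the indicator vector of a set $B$. Distances on $[0,1)$ wrap around, and logarithms are natural. The number of modalities $I\ge2$ is fixed. The positive constants $C$ and $c$ depend only on $I$ and may change from one occurrence to the next.

\section{Problem Formulation and Main Results}\label{sec:results}

\subsection{Observation Model}

Let $\Omega=\{-2M,\dots,2M\}$ and $N=4M+1$, and define the atoms $\bc(\tau)=(e^{-j2\pi n\tau})_{n\in\Omega}\in\C^N$. In the Fourier domain, \eqref{eq:time} reads
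\begin{equation}\label{eq:model}
\by=\sum_{i=1}^I\bg_i\odot\bx_i^\star+\bw,\qquad \bx_i^\star=\sum_{k=1}^{K_i}a_{ik}\bc(\tau_{ik}),\qquad \nm{\bw}_2\le\sigma_w .
\end{equation}
Throughout, $g_{i,n}=e^{j2\pi\phi_{i,n}}$, where the $\phi_{i,n}$ are independent and uniform on $[0,1]$. For $I=2$, multiplying by $\bar{\bg}_1$ gives the model of \cite{LiChi}. The signal is deterministic, with $K=\sum_iK_i\ge1$ nonzero amplitudes. Its separation is
\[
\Delta=\min_i\min_{k\ne l}|\tau_{ik}-\tau_{il}|,
\]
so sources from different modalities may coincide.

We collect the modalities into tuples $\bh=(\bh_1,\dots,\bh_I)\in\HH=(\C^N)^I$, with Euclidean norm $\nm{\bh}_2$, and put $\Phi\bh=\sum_i\bg_i\odot\bh_i$. Thus $\by=\Phi\bx^\star+\bw$.

\subsection{The AtomicDemix Programs}

The atomic norm of $\bx\in\C^N$ is $\nm{\bx}_\cA=\inf\{\sum_l|b_l|:\bx=\sum_lb_l\bc(\theta_l)\}$. For a tuple, let $\nm{\bh}_\cA=\sum_i\nm{\bh_i}_\cA$. The two programs of \cite{LiChi} are
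\begin{equation}\label{eq:exact}
\min_{\bx\in\HH}\ \nm{\bx}_\cA\quad\text{s.t.}\quad\Phi\bx=\by
\end{equation}
for noise-free data, and
\begin{equation}\label{eq:noisy}
\min_{\bx\in\HH}\ \frac12\nm{\by-\Phi\bx}_2^2+\lambda_w\nm{\bx}_\cA
\end{equation}
for noisy data. Both can be written as semidefinite programs \cite{TBSR}.

\subsection{Performance Guarantee in the Noise-free Case}

\begin{theorem}[Noise-free Case]\label{thm:exact}
There is a constant $C$ with the following property. Let $\bw=0$, $\Delta\ge1/M$ and $\eta\in(0,1)$, and let the amplitudes be arbitrary. If
\begin{equation}\label{eq:main}
M\ge C\,K\,\frac{\log(16K/\eta)}{\log\log(16K/\eta)},
\end{equation}
then, with probability at least $1-\eta$, $\bx^\star$ is the unique solution of \eqref{eq:exact}.
\end{theorem}

The iterated logarithm has a simple origin. A sparse tuple in the kernel of $\Phi$ has its energy spread over at least about $M/K$ frequencies. At those frequencies the phases must align to within a negative power of $M/K$. The chance of this is $\exp(-c\frac MK\log\frac MK)$, whereas concentration inequalities see only $\exp(-c\frac MK)$.

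\subsection{Performance Guarantee in the Noisy Case}

The noisy guarantee uses a parameter $R$ such that
\begin{equation}\label{eq:R}
2\le R\le M/K\qquad\text{and}\qquad R\log R\ge C_0\log(M/\eta),
\end{equation}
where $C_0$ is a large constant depending only on $I$. Section~\ref{sec:finish} shows that \eqref{eq:main} implies \eqref{eq:R} with $R=M/K$.

\begin{theorem}[Noisy Case]\label{thm:noisy}
Let $\Delta\ge1/M$ and $\eta\in(0,1)$, and assume \eqref{eq:R}. With probability at least $1-\eta$, the following holds for all $\sigma_w\ge0$, all $\bw$ with $\nm{\bw}_2\le\sigma_w$ and all $\lambda_w>0$. Every solution $\hat\bx$ of \eqref{eq:noisy} satisfies
\begin{equation}\label{eq:noisybounds}
\nm{\hat\bx-\bx^\star}_2\le\frac{R^{3/4}\sigma_w^2}{\lambda_w}+4\lambda_w,\qquad
\nm{\Phi(\hat\bx-\bx^\star)}_2\le2\sigma_w+4R^{-3/8}\lambda_w .
\end{equation}
In particular, for $\lambda_w=R^{3/8}\sigma_w$ the two errors are at most $5R^{3/8}\sigma_w$ and $6\sigma_w$.
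\end{theorem}

\begin{remark}
Under \eqref{eq:main} one may take $R=\min\{M/K,\,C_0\log(M/\eta)\}$. This gives $\nm{\hat\bx-\bx^\star}_2\le C\sigma_w\log^{3/8}(M/\eta)$. With the choice $\lambda_w=C_w\sigma_w\sqrt N$ of \cite{LiChi}, \eqref{eq:noisybounds} gives $N^{-1/2}\nm{\hat\bx-\bx^\star}_2\le(4C_w+C_w^{-1})\sigma_w$, in place of the bound $C\sigma_w\sqrt{K^3\log M}$ proved there.
\end{remark}

\subsection{Lower Bounds}

Call a signal \emph{admissible} if it has at most $K$ sources and $\Delta\ge1/M$. An estimator is any measurable function of $\by$, $\bg_1,\dots,\bg_I$ and $\sigma_w$.

\begin{theorem}[Lower Bounds]\label{thm:lower}
Let $K\ge2$ and $R=M/K\ge2$.
\begin{enumerate}[(a)]
\item There is an admissible $\bx^\star$ that, for $\bw=0$, fails to be a solution of \eqref{eq:exact} with probability at least $e^{-CR\log R}$.
\item Let $A>0$ and $\sigma_w>0$. For every estimator $\hat\bx$ there is an admissible $\bx^\star$ such that, with probability at least
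\[
\frac14\min\left\{1,\ \frac K3\,e^{-14(A+2)R\log R}\right\},
\]
some $\bw$ with $\nm{\bw}_2\le\sigma_w$ forces $\nm{\hat\bx-\bx^\star}_2\ge R^A\sigma_w$.
\end{enumerate}
\end{theorem}

By part (b), if $\eta<1/4$, then keeping the noise amplification below any fixed power of $M/K$ requires $R\log R\ge\log(K/12\eta)/(14(A+2))$. Up to constants this is \eqref{eq:main}. Hence \eqref{eq:main} is the threshold for stable recovery in this sense. By part (a), exact recovery by \eqref{eq:exact} requires $R\log R\ge c\log(1/\eta)$. If $\eta\le K^{-a}$, this is again \eqref{eq:main}, with a constant depending on $a$.

\begin{remark}\label{rmk:signs}
The continuity of the phases is essential. If the $g_{i,n}$ are independent random signs, no method achieves exact recovery with $\eta<1/4$ unless $M\ge cK\log(K/12\eta)$. This is shown at the end of Section~\ref{sec:proof3}.
\end{remark}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:proof1}

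We first reduce the theorem to a growth inequality for the atomic norm. We then record a deterministic estimate and a small-ball estimate, and derive the growth inequality from them in three steps.

\subsection{Optimality Condition}

\begin{prop}\label{prop:growth}
Let $\Delta\ge1/M$ and assume \eqref{eq:R}. With probability at least $1-\eta$, every $\bh\in\HH$ satisfies
\begin{equation}\label{eq:growth}
\nm{\bx^\star+\bh}_\cA-\nm{\bx^\star}_\cA\ \ge\ R^{-3/4}\nm{\bh}_2-2R^{-3/8}\nm{\Phi\bh}_2 .
\end{equation}
\end{prop}

Since $M\ge R$, condition \eqref{eq:R} forces $R\ge C_0$. By choosing $C_0$ large, we may and do assume that $R$ and $M$ exceed any given constant, and that $\log N\le R\log R$.

We need two more norms. Let $\bh[n]=(h_{1,n},\dots,h_{I,n})\in\C^I$, let $|\bh[n]|$ be its Euclidean length, and put $\nm{\bh}_\infty=\max_n|\bh[n]|$. Fix
\[
r=\frac{46}{45},\qquad\vartheta=\frac1{23},\qquad\text{so that}\quad\frac1r=(1-\vartheta)+\frac\vartheta2,
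\]
and define
\[
\nm{\bh}_{(r)}=\Big(\sum_{i=1}^I\int_0^1|H_i(\tau)|^r\,d\tau\Big)^{1/r},\qquad H_i(\tau)=\sum_{n\in\Omega}h_{i,n}e^{j2\pi n\tau}.
\]
Because $\bh_i=\int_0^1H_i(\tau)\bc(\tau)\,d\tau$, we have $\nm{\bh_i}_\cA\le\nm{H_i}_{L^1}$. Hence, for every $n$,
\begin{equation}\label{eq:norms}
\max\{|\bh[n]|,\ |(\Phi\bh)_n|\}\le\sum_i|h_{i,n}|\le\nm{\bh}_\cA\le\sqrt I\,\nm{\bh}_{(r)} .
\end{equation}
For $S\subset\Omega$, we write $\Phi_S\bh$ for the restriction of $\Phi\bh$ to $S$.

\subsection{The Deterministic Estimate}

The next proposition involves no randomness and is proved in Appendix~\ref{app:det}. The map $\Pi$ projects onto the span of the true atoms and their first derivatives, and $\bp$ consists of the single-modality certificates.

\begin{prop}\label{prop:det}
Let $\Delta\ge1/M$ and $M\ge64$. There are a linear map $\Pi:\HH\to\HH$ and a vector $\bp\in\HH$, depending only on $\bx^\star$, and absolute constants $C_1,c_0>0$, with the following properties. Put $d(\bh)=\nm{\bh-\Pi\bh}_\cA$. Then for all $\bh\in\HH$,
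\begin{gather}
\nm{\Pi\bh}_2\le C_1\nm{\bh}_2,\qquad\max\{\nm{\Pi\bh}_\cA,\ |\bp^H\bh|\}\le C_1\sqrt{K/M}\,\nm{\bh}_2,\label{eq:det1}\\
\nm{\bx^\star+\bh}_\cA-\nm{\bx^\star}_\cA\ge\operatorname{Re}\bp^H\bh+c_0\,d(\bh).\label{eq:det2}
\end{gather}
\end{prop}

\subsection{The Small-Ball Estimate}

The next proposition is the source of the iterated logarithm. It contains no entropy term for the set $\mathcal D$. Its proof is in Appendix~\ref{app:smallball}.

\begin{prop}\label{prop:smallball}
Let $\mathcal D\subset\HH$ be a fixed nonempty compact convex set on which $\nm{\bh}_\infty\le1$ and $\nm{\bh}_2^2\ge m$. Let $J\ge2$, and let $S\subset\Omega$ contain each frequency with probability $1-1/J$, independently of the other frequencies and of the phases. With $\kappa=2I/(r-1)$, put
\[
F=\min_{\bh\in\mathcal D}\left\{\nm{\Phi_S\bh}_2^2+\kappa\nm{\bh}_{(r)}^2\right\}.
\]
Then $\E e^{-sF}\le(J^{-1}+Cs^{-1/2})^m$ for every $s>0$.
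\end{prop}

\subsection{Bounding the Descent Directions}

Let $J=\lceil R^{1/16}\rceil$. Give the frequencies independent uniform labels in $\{1,\dots,J\}$, independent of the phases. Let $\Omega_q$ be the set with label $q$, and let $S_q=\Omega\setminus\Omega_q$. The labels are only a device of the proof.

Consider the $IN+1$ fixed linear functionals $\bh\mapsto\bp^H\bh$ and $\bh\mapsto(\Pi\bh)_{i,n}$. Let $\beta(\bh)$ be the largest of their moduli at $\bh$. By \eqref{eq:norms} and \eqref{eq:det1},
\begin{equation}\label{eq:beta}
\beta(\bh)\le C_1R^{-1/2}\nm{\bh}_2,\qquad\nm{\bh}_\infty\le\sqrt I\,\beta(\bh)+d(\bh).
\end{equation}
The argument has three steps.
\begin{itemize}
\item \textbf{Step 1:} use the phases in $S_q$ to improve the factor $R^{-1/2}$ in \eqref{eq:beta} to $R^{-3/4}$, up to terms that vanish when $d(\bh)=0$ and $\Phi_{S_q}\bh=0$.
\item \textbf{Step 2:} use this improvement and the remaining phases to compare $\nm{\Phi_{\Omega_q}\bh}_2^2$ with its mean, uniformly in $\bh$.
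\item \textbf{Step 3:} sum over $q$ and deduce \eqref{eq:growth}.
\end{itemize}

\subsubsection{Proof of Step 1}

Let $\mathcal E_q$ be the event that every $\bh\in\HH$ satisfies
\begin{equation}\label{eq:step1}
\beta(\bh)\le\frac{c_0}4d(\bh)+R^{-3/4}\nm{\bh}_2+R^{-3/8}\nm{\Phi_{S_q}\bh}_2 .
\end{equation}
It depends only on the labels and on the phases at frequencies in $S_q$.

\begin{prop}\label{prop:step1}
$\PP(\mathcal E_q^c)\le(IN+1)e^{-cR\log R}$.
\end{prop}

\begin{proof}
Suppose that $\bh$ violates \eqref{eq:step1}. Multiply it by a complex scalar so that $\ell(\bh)=\beta(\bh)=1$ for one of the functionals $\ell$. Then
\[
d(\bh)<4/c_0,\qquad\nm{\bh}_2<R^{3/4},\qquad\nm{\Phi_{S_q}\bh}_2<R^{3/8}.
\]
By \eqref{eq:beta}, $\nm{\bh}_\infty\le b_0:=\sqrt I+4/c_0$. By \eqref{eq:det1}, $\nm{\bh}_\cA\le\nm{\Pi\bh}_\cA+d(\bh)\le CR^{1/4}$. Lemma~\ref{lem:interp} now gives
\[
\kappa\nm{\bh}_{(r)}^2\le CR^{(1-\vartheta)/2+3\vartheta/2}=CR^{1/2+\vartheta}\le R^{3/4}.
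\]
The vector $\bh/b_0$ belongs to the deterministic compact convex set
\[
\mathcal D_\ell=\{\bh'\in\HH:\ \ell(\bh')=1/b_0,\ \nm{\bh'}_\infty\le1\}.
\]
Let $F_\ell$ be the minimum in Proposition~\ref{prop:smallball} for $\mathcal D_\ell$ and $S_q$. We have shown that on $\mathcal E_q^c$ there is an $\ell$ with $\mathcal D_\ell\neq\emptyset$ and $F_\ell\le2R^{3/4}$.

By \eqref{eq:beta}, every $\bh'\in\mathcal D_\ell$ has $\nm{\bh'}_2^2\ge m:=R/(b_0C_1)^2$. Apply Proposition~\ref{prop:smallball} with $s=R^{1/4}$, for which $J^{-1}+Cs^{-1/2}\le2R^{-1/16}$. Markov's inequality gives
\[
\PP(F_\ell\le2R^{3/4})\le e^{2R}\,(2R^{-1/16})^{m}\le e^{-cR\log R}.
\]
A union bound over $\ell$ completes the proof.
\end{proof}

\subsubsection{Proof of Step 2}

Define a random norm on $\HH$ by
\begin{equation}\label{eq:Enorm}
\nm{\bh}_{E_q}^2=\nm{\bh}_2^2+R^{3/2}\nm{\bh-\Pi\bh}_{(r)}^2+R^{3/4}\nm{\Phi_{S_q}\bh}_2^2,
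\end{equation}
and put
\[
Z_q=\sup_{\nm{\bh}_{E_q}\le1}\Big|\sum_{n\in\Omega_q}\big(|(\Phi\bh)_n|^2-|\bh[n]|^2\big)\Big| .
\]

\begin{prop}\label{prop:step2}
There is a constant $C_2$ such that $\PP\big(\mathcal E_q\cap\{Z_q>C_2R^{-1/4}\sqrt{\log R}\}\big)\le e^{-R\log R}$.
\end{prop}

\begin{proof}
Condition on the labels and on the phases at frequencies in $S_q$, and suppose that $\mathcal E_q$ holds. The norm \eqref{eq:Enorm} is now fixed, while the phases at frequencies in $\Omega_q$ remain independent and uniform. By \eqref{eq:norms}, $d(\bh)\le\sqrt I\nm{\bh-\Pi\bh}_{(r)}$. Together with \eqref{eq:beta} and \eqref{eq:step1}, this gives
\begin{equation}\label{eq:light}
\nm{\bh}_\infty\le CR^{-3/4}\nm{\bh}_{E_q}.
\end{equation}
Each of the three terms in \eqref{eq:Enorm} satisfies the convexity inequality \eqref{eq:convex}, by Lemma~\ref{lem:BCL} or by the parallelogram law. Hence their sum does too, and Lemma~\ref{lem:GMPT} applies to $\HH$ with this norm, viewed as a real space.

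Since $\E|(\Phi\bh)_n|^2=|\bh[n]|^2$, symmetrization with independent random signs $\varepsilon_n$ gives
\[
\E Z_q\le2\,\E\sup_{\nm{\bh}_{E_q}\le1}\Big|\sum_{n\in\Omega_q}\varepsilon_n|(\Phi\bh)_n|^2\Big| .
\]
For fixed phases, apply Lemma~\ref{lem:GMPT} to the functionals $\operatorname{Re}(\Phi\bh)_n$, and then to $\operatorname{Im}(\Phi\bh)_n$. By \eqref{eq:light} their dual norms are at most $CR^{-3/4}$. On the unit ball their squares sum to at most $I\nm{\bh}_2^2\le I$. Therefore
\[
\E Z_q\le CR^{-3/4}\sqrt{\log N}\le CR^{-1/4}\sqrt{\log R}.
\]

Next, $|\partial_{\phi_{i,n}}|(\Phi\bh)_n|^2|\le4\pi\sqrt I\,|\bh[n]|\,|h_{i,n}|$. For $\bh$ in the unit ball, the gradient of the sum defining $Z_q$ thus has length at most $4\pi\sqrt I\nm{\bh}_\infty\nm{\bh}_2\le CR^{-3/4}$. So $Z_q$ is a $CR^{-3/4}$-Lipschitz function of the remaining phases. Lemma~\ref{lem:conc} with $u^2=R\log R$ completes the proof.
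\end{proof}

\subsubsection{Proof of Step 3}

By Propositions~\ref{prop:step1} and \ref{prop:step2}, the event $\mathcal E_q$ and the bound $Z_q\le C_2R^{-1/4}\sqrt{\log R}$ hold for all $q$, except with probability
\[
J(IN+2)e^{-cR\log R}\le M^3e^{-cR\log R}\le\eta .
\]
The last inequality follows from \eqref{eq:R} when $C_0\ge3/c$. Assume that they hold, and fix $\bh\in\HH$.

The sets $\Omega_q$ partition $\Omega$, so $\nm{\bh}_2^2-\nm{\Phi\bh}_2^2\le\sum_qZ_q\nm{\bh}_{E_q}^2$. Since $JC_2R^{-1/4}\sqrt{\log R}\le R^{-1/8}$ and $\nm{\Phi_{S_q}\bh}_2\le\nm{\Phi\bh}_2$, we obtain
\[
\nm{\bh}_2^2\le\nm{\Phi\bh}_2^2+R^{-1/8}\nm{\bh}_2^2+R^{11/8}\nm{\bh-\Pi\bh}_{(r)}^2+R^{5/8}\nm{\Phi\bh}_2^2 .
\]
It follows that
\[
\nm{\bh}_2\le2R^{11/16}\nm{\bh-\Pi\bh}_{(r)}+2R^{5/16}\nm{\Phi\bh}_2 .
\]
By Lemma~\ref{lem:interp} and \eqref{eq:det1}, $\nm{\bh-\Pi\bh}_{(r)}\le Cd(\bh)^{1-\vartheta}\nm{\bh}_2^{\vartheta}$. Since $\frac{11}{16(1-\vartheta)}=\frac{23}{32}$, Young's inequality bounds the first term on the right by $\frac12\nm{\bh}_2+CR^{23/32}d(\bh)$. Hence $\nm{\bh}_2\le CR^{23/32}d(\bh)+4R^{5/16}\nm{\Phi\bh}_2$. As $23/32<3/4$ and $R$ is large,
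\begin{equation}\label{eq:step3}
2R^{-3/4}\nm{\bh}_2\le\frac{c_0}2d(\bh)+R^{-3/8}\nm{\Phi\bh}_2 .
\end{equation}
Finally, use \eqref{eq:det2}, then \eqref{eq:step1}, and then \eqref{eq:step3}:
\begin{align*}
\nm{\bx^\star+\bh}_\cA-\nm{\bx^\star}_\cA&\ge c_0d(\bh)-\beta(\bh)\\
&\ge\frac{c_0}2d(\bh)-R^{-3/4}\nm{\bh}_2-R^{-3/8}\nm{\Phi\bh}_2\\
&\ge R^{-3/4}\nm{\bh}_2-2R^{-3/8}\nm{\Phi\bh}_2 .
\end{align*}
This inequality does not involve the labels, so Proposition~\ref{prop:growth} is proved.\qed

\subsection{Finishing the Proof}\label{sec:finish}

Put $\Lambda=\log(16K/\eta)>e$ and $R=M/K$, and let $C\ge2$ be the constant in \eqref{eq:main}. Then $R\ge C\Lambda/\log\Lambda\ge C\sqrt\Lambda$. Thus $R\ge C$ and $\log R\ge\frac12\log\Lambda$, so $R\log R\ge C\Lambda/2$. Consequently
\[
\log(M/\eta)\le\Lambda+\log R\le\frac3C\,R\log R,
\]
and \eqref{eq:R} holds once $C\ge3C_0$. Any feasible point of \eqref{eq:exact} other than $\bx^\star$ has the form $\bx^\star+\bh$ with $\bh\ne0$ and $\Phi\bh=0$. By \eqref{eq:growth}, its objective value is strictly larger than that of $\bx^\star$.\qed

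\section{Proof of Theorem~\ref{thm:noisy}}\label{sec:proof2}

Assume \eqref{eq:growth}, which involves neither $\bw$ nor $\lambda_w$, and let $\bh=\hat\bx-\bx^\star$. Comparing the objective of \eqref{eq:noisy} at $\hat\bx$ and at $\bx^\star$ gives
\[
\frac12\nm{\Phi\bh}_2^2+\lambda_w\big(\nm{\bx^\star+\bh}_\cA-\nm{\bx^\star}_\cA\big)\le\operatorname{Re}\bw^H\Phi\bh\le\sigma_w\nm{\Phi\bh}_2 .
\]
With $\nu=\sigma_w+2R^{-3/8}\lambda_w$, inequality \eqref{eq:growth} turns this into
\[
\frac12\nm{\Phi\bh}_2^2+\lambda_wR^{-3/4}\nm{\bh}_2\le\nu\nm{\Phi\bh}_2 .
\]
Hence $\nm{\Phi\bh}_2\le2\nu$ and $\lambda_wR^{-3/4}\nm{\bh}_2\le\nu^2/2\le\sigma_w^2+4R^{-3/4}\lambda_w^2$. These are the bounds \eqref{eq:noisybounds}.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:proof3}

Let $k=\lfloor K/2\rfloor\ge K/3$. Split $\Omega$ into the residue classes $B_0,\dots,B_{k-1}$ modulo $k$. Each is nonempty and has at most $N/k+1\le14R$ elements. A vector that is constant on every class is a linear combination of the atoms $\bc(l/k)$, $0\le l<k$. For any such vector $\boldsymbol v$, the signal $(\boldsymbol v,-\boldsymbol v,0,\dots,0)$ is therefore admissible, and its image under $\Phi$ is $(\bg_1-\bg_2)\odot\boldsymbol v$.

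For $\epsilon\in(0,1]$, call $B_a$ \emph{aligned} if $|g_{1,n}-g_{2,n}|\le\epsilon$ for all $n\in B_a$. These $k$ events are independent, and each has probability at least $q_\epsilon=(\epsilon/\pi)^{14R}$.

\medskip
\noindent\textbf{Part (a).} Take $\boldsymbol v=\sum_{l=0}^{k-1}\bc(l/k)=k\boldsymbol 1_{B_0}$ and $\epsilon=(14R)^{-1/2}$. Then $\nm{\bx^\star}_\cA\ge2|v_0|=2k$. The tuple $(\bar{\bg}_1\odot\by,0,\dots,0)$ is feasible for \eqref{eq:exact}. Its atomic norm is at most $\nm{\by}_2$, because the $L^1$ norm of a trigonometric polynomial is at most its $L^2$ norm. If $B_0$ is aligned, then $\nm{\by}_2\le k\epsilon\sqrt{14R}=k$, so $\bx^\star$ is not a solution. This has probability at least $q_\epsilon\ge e^{-CR\log R}$.

\medskip
\noindent\textbf{Part (b).} Take $\epsilon=R^{-A}$. Since $\pi\le R^2$, we have $q_\epsilon\ge e^{-14(A+2)R\log R}$. For $\xi\in\{-1,1\}^k$, let $\bx^\xi$ be the signal built from
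\[
\boldsymbol v^\xi=\frac{\sigma_w}{\epsilon}\sum_{a=0}^{k-1}\xi_a\frac{\boldsymbol 1_{B_a}}{\sqrt{|B_a|}} .
\]
Some class is aligned with probability at least $1-(1-q_\epsilon)^k\ge\frac12\min\{1,kq_\epsilon\}$. On this event, let $B_a$ be the first aligned class and choose
\[
\bw=-(\bg_1-\bg_2)\odot\boldsymbol v^\xi\odot\boldsymbol 1_{B_a},\qquad\text{so that}\quad\nm{\bw}_2\le\sigma_w .
\]
Then $\by$ vanishes on $B_a$ and does not depend on $\xi_a$. Flipping $\xi_a$ moves $\bx^\xi$ by at least $2\sigma_w/\epsilon$. So for at least half of all $\xi$, the error is at least $\sigma_w/\epsilon=R^A\sigma_w$. Averaging over $\xi$ gives one fixed $\xi$ for which this happens with probability at least $\frac14\min\{1,kq_\epsilon\}$.\qed

\medskip
For Remark~\ref{rmk:signs}, take $\boldsymbol v^\xi=\sum_a\xi_a\boldsymbol 1_{B_a}$ and $\bw=0$. With random signs, $\bg_1=\bg_2$ on a given class with probability at least $2^{-14R}$, and then $\by$ does not depend on the corresponding $\xi_a$. The same averaging shows that every estimator fails for some fixed $\xi$ with probability at least $\frac14\min\{1,k2^{-14R}\}$.

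\section{Conclusions}\label{sec:conclusion}

With random phases and the separation $1/M$, a bandwidth of order $K\log(K/\eta)/\log\log(K/\eta)$ is necessary and sufficient for stable separation and super-resolution, and AtomicDemix attains it for arbitrary amplitudes. The same order is the threshold for exact recovery by AtomicDemix when $\eta$ is polynomially small in $K$. The constants in the proof are large, and we have not tried to optimize them.

Two questions remain open. First, we have not determined the noise-free threshold for larger $\eta$. For constant $\eta$, we prove only that it is at most of order $K\log K/\log\log K$, whereas counting unknowns gives the lower bound $K$. It is plausible that order $K$ suffices. By Theorem~\ref{thm:lower}(b), a proof would have to work in a regime where the problem is badly conditioned. Second, our guarantee concerns a fixed signal. We do not know whether, under \eqref{eq:main}, one draw of the phases recovers all admissible signals at once.

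\appendix

\section{Useful Lemmas}

\begin{lemma}[Uniform convexity \cite{BCL}]\label{lem:BCL}
The norm of any complex $L^r$ space with $1<r\le2$ satisfies
\begin{equation}\label{eq:convex}
\nm{\frac{f+f'}2}^2+(r-1)\nm{\frac{f-f'}2}^2\le\frac{\nm{f}^2+\nm{f'}^2}2 .
\end{equation}
In particular, $\nm{\cdot}_{(r)}$ satisfies \eqref{eq:convex}.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1 of the arXiv version]{GMPT}}]\label{lem:GMPT}
Let $E$ be a real Banach space whose norm satisfies \eqref{eq:convex}. Let $X_1,\dots,X_m\in E^*$, where $m\le N$ and $N\ge2$, and let $\varepsilon_l$ be independent random signs. Then
\[
\E\sup_{\nm{f}\le1}\Big|\sum_{l}\varepsilon_lX_l(f)^2\Big|\le C_r\sqrt{\log N}\,\max_l\nm{X_l}_{E^*}\sup_{\nm{f}\le1}\Big(\sum_lX_l(f)^2\Big)^{1/2},
\]
where $C_r$ depends only on $r$.
\end{lemma}

In \cite{GMPT} the constant is $C(r-1)^{-2}T_2(E^*)$. As recalled there, \eqref{eq:convex} bounds the type 2 constant $T_2(E^*)$ in terms of $r$ alone.

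\begin{lemma}[Concentration on the cube \cite{Ledoux}]\label{lem:conc}
Let $Z$ be a function of independent uniform variables on $[0,1]$ that is $\Gamma$-Lipschitz for the Euclidean distance. Then $\PP(Z>\E Z+\Gamma u)\le e^{-u^2}$ for all $u>0$.
\end{lemma}

\begin{lemma}[Interpolation]\label{lem:interp}
Every $\bh\in\HH$ satisfies $\nm{\bh}_{(r)}\le C\nm{\bh}_\cA^{1-\vartheta}\nm{\bh}_2^{\vartheta}$.
\end{lemma}

\begin{proof}
It suffices to treat one nonzero component $\bh_i$. Put $A=\nm{\bh_i}_\cA$ and $B=\nm{\bh_i}_2$. If $\bh_i=\sum_lb_l\bc(\theta_l)$, then $H_i$ is a partial Fourier sum of the measure $\sum_lb_l\delta_{\theta_l}$. After convolution with a de la Vall\'ee Poussin kernel, it is the same partial sum of a function whose $L^1$ norm is at most $3\sum_l|b_l|$. By Kolmogorov's theorem, the partial sum operators are of weak type $(1,1)$, uniformly in the degree \cite[Chapter VII]{Zygmund}. Together with Parseval's identity, this gives
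\[
|\{\tau:|H_i(\tau)|>u\}|\le\min\{CA/u,\ B^2/u^2\}.
\]
Multiply by $ru^{r-1}$ and integrate, splitting the integral at $u=B^2/A$. The result is $\nm{H_i}_{L^r}^r\le CA^{2-r}B^{2r-2}$, and $(2r-2)/r=\vartheta$.
\end{proof}

To state the last lemma, let
\[
\cK(\tau)=\left[\frac{\sin((M+1)\pi\tau)}{(M+1)\sin(\pi\tau)}\right]^4=\sum_{n\in\Omega}s_ne^{j2\pi n\tau},\qquad\gamma^2=|\cK''(0)|=\frac{4\pi^2}3M(M+2).
\]
This is the square of a normalized Fej\'er kernel. Hence $0\le s_n\le\int_0^1\cK\le1/(M+1)$ and
\begin{equation}\label{eq:decay}
|\cK(\tau)|+|\cK'(\tau)|/\gamma\le C(1+M|\tau|)^{-3},\qquad|\tau|\le1/2 .
\end{equation}
For a finite nonempty set $\Upsilon=\{\tau_k\}$, let $\bV$ be the matrix whose columns are the $\bc(\tau_k)$ followed by the $\bc'(\tau_k)/\gamma$. Put $\bS=\operatorname{diag}(s_n)$ and
\[
\bW=\bV^H\bS\bV=\begin{bmatrix}\cK(\tau_k-\tau_l)&-\cK'(\tau_k-\tau_l)/\gamma\\ \cK'(\tau_k-\tau_l)/\gamma&-\cK''(\tau_k-\tau_l)/\gamma^2\end{bmatrix}.
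\]

\begin{lemma}[The certificate of \cite{CFG}]\label{lem:CFG}
Let $M\ge64$ and let $\Upsilon$ be $1/M$-separated. Then the following hold.
\begin{enumerate}[(i)]
\item Every row of $\boldsymbol I-\bW$ has $\ell_1$ norm at most $1/2$.
\item For any $\bu$ with unimodular entries, put $\bp=\bS\bV\bW^{-1}\left[\begin{smallmatrix}\bu\\ \boldsymbol 0\end{smallmatrix}\right]$ and $P(\tau)=\bc(\tau)^H\bp$. Then $P(\tau_k)=u_k$ and, for an absolute constant $c>0$,
\[
|P(\tau)|\le1-c\min\{1,\ M^2\operatorname{dist}(\tau,\Upsilon)^2\}\quad\text{for all }\tau.
\]
\end{enumerate}
\end{lemma}

Both statements come from \cite[Section 2]{CFG}, with cut-off frequency $2M$. Part (i) is contained in the proof of Lemma 2.2 there; see also the proof of \cite[Proposition 4.1]{TBSR}. Part (ii) is recorded in this quadratic form in \cite[Lemma 2.4]{CFGnoisy}.

\section{Proof of Proposition~\ref{prop:det}}\label{app:det}

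\begin{proof}
We construct $\Pi$ and $\bp$ one modality at a time. The statements for tuples then follow by summing, with the Cauchy--Schwarz inequality for \eqref{eq:det1}. For a modality without sources, take $\Pi=0$ and $\bp=0$. Otherwise drop the index $i$, so that $\bx^\star=\sum_{k=1}^Ka_k\bc(\tau_k)$. Let $\bp$ be as in Lemma~\ref{lem:CFG} with $u_k=a_k/|a_k|$, and put
\[
\Pi=\bV\bW^{-1}\bV^H\bS .
\]
Then $\Pi\bV=\bV$, so $\Pi$ fixes $\bc(\tau_k)$, $\bc'(\tau_k)$ and $\bx^\star$. The matrix $\bW$ is Hermitian, so by Lemma~\ref{lem:CFG}(i) its inverse has norm at most $2$ on both $\ell_1$ and $\ell_2$.

The large sieve inequality \cite{Montgomery} gives $\nm{\sum_k\alpha_k\bc(\tau_k)}_2^2\le(N+M)\sum_k|\alpha_k|^2$. Since $2\pi|n|/\gamma\le C$ on $\Omega$, it follows that $\nm{\bV}\le C\sqrt M$. As $\nm{\bS}\le1/M$,
\[
\nm{\bW^{-1}\bV^H\bS\bh}_2\le CM^{-1/2}\nm{\bh}_2,\qquad\nm{\Pi\bh}_2\le C\nm{\bh}_2,\qquad\nm{\bp}_2\le C\sqrt{K/M}.
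\]
The dual of the atomic norm is the supremum norm of the associated trigonometric polynomial. Bernstein's inequality therefore gives $\nm{\bc^{(l)}(\tau)}_\cA\le(4\pi M)^l$. In particular, the $2K$ columns of $\bV$ have bounded atomic norm, and
\[
\nm{\Pi\bh}_\cA\le C\nm{\bW^{-1}\bV^H\bS\bh}_1\le C\sqrt{K/M}\,\nm{\bh}_2 .
\]
This proves \eqref{eq:det1}.

By \eqref{eq:decay} and the separation,
\[
\nm{\bV^H\bS\bc(\tau)}_1=\sum_k\big(|\cK(\tau_k-\tau)|+|\cK'(\tau_k-\tau)|/\gamma\big)\le C .
\]
Thus $\nm{\Pi\bc(\tau)}_\cA\le C$ for every $\tau$, and $\Pi$ is bounded for the atomic norm. Expand $\bc(\tau)$ to first order at the nearest $\tau_k$. The map $\Pi$ fixes the two Taylor terms, and the remainder has atomic norm at most $CM^2|\tau-\tau_k|^2$. Hence, by Lemma~\ref{lem:CFG}(ii), there is an absolute constant $c_0\in(0,1]$ with
\[
d(\bc(\tau))\le C\min\{1,\ M^2\operatorname{dist}(\tau,\Upsilon)^2\}\le c_0^{-1}\big(1-|P(\tau)|\big).
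\]
Now take any decomposition $\bx^\star+\bh=\sum_lb_l\bc(\theta_l)$. Since $d$ is a seminorm and $d(\bx^\star)=0$,
\[
\sum_l|b_l|-\operatorname{Re}\bp^H(\bx^\star+\bh)\ge\sum_l|b_l|\big(1-|P(\theta_l)|\big)\ge c_0\,d(\bx^\star+\bh)=c_0\,d(\bh).
\]
Also $\bp^H\bx^\star=\sum_k|a_k|\ge\nm{\bx^\star}_\cA$. Taking the infimum over decompositions proves \eqref{eq:det2}.
\end{proof}

\section{Proof of Proposition~\ref{prop:smallball}}\label{app:smallball}

\begin{proof}
Let $\chi_n$ be the indicator of $n\in S$. We begin with one frequency. A unit vector $\boldsymbol z\in\C^I$ has a coordinate with $|z_{i_0}|\ge I^{-1/2}$. Conditionally on the other phases, $|\sum_ig_{i,n}z_i|\ge|z_{i_0}||\sin\psi|$ for a uniformly distributed angle $\psi$. Since $\E e^{-u\sin^2\psi}\le Cu^{-1/2}$ for $u>0$,
\[
\E\exp\Big(-\frac s2\chi_n\Big|\sum_ig_{i,n}z_i\Big|^2\Big)\le\rho:=J^{-1}+Cs^{-1/2}.
\]
If $\rho\ge1$ there is nothing to prove. Otherwise define $t>0$ by $e^{-st}=\rho$. For $|\boldsymbol z|\le1$, the map $Y\mapsto Y^{|\boldsymbol z|^2}$ is concave. Applying the last bound to $\boldsymbol z/|\boldsymbol z|$ and using Jensen's inequality, we get
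\begin{equation}\label{eq:onesite}
\E\exp\Big(-\frac s2\chi_n\Big|\sum_ig_{i,n}z_i\Big|^2\Big)\le e^{-st|\boldsymbol z|^2}\qquad\text{whenever }|\boldsymbol z|\le1 .
\end{equation}

We now replace the deterministic terms $t|\bh[n]|^2$ by the random terms $\chi_n|(\Phi\bh)_n|^2$, one frequency at a time. For $-2M-1\le n\le2M$, let
\[
F_n=\min_{\bh\in\mathcal D}\Big\{\kappa\nm{\bh}_{(r)}^2+\sum_{l\le n}\chi_l|(\Phi\bh)_l|^2+t\sum_{l>n}|\bh[l]|^2\Big\},
\]
where the sums run over $\Omega$. Then $F_{2M}=F$ and $F_{-2M-1}\ge tm$. It suffices to prove that $\E e^{-sF_n}\le\E e^{-sF_{n-1}}$ for each $n\in\Omega$, because this gives $\E e^{-sF}\le e^{-stm}=\rho^m$.

Fix $n$ and condition on the variables at all frequencies $l<n$. Let $\Psi$ be the objective of $F_n$ with the term $l=n$ removed, and let $\bh^\circ$ minimize $\Psi$ over $\mathcal D$. Neither $\Psi$ nor $\bh^\circ$ depends on $\chi_n$ or on the phases at frequency $n$. Using $\bh^\circ$ as a competitor gives
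\begin{equation}\label{eq:upper}
F_{n-1}\le\Psi(\bh^\circ)+t|\bh^\circ[n]|^2 .
\end{equation}
For $\bh\in\mathcal D$, the midpoint of $\bh$ and $\bh^\circ$ lies in $\mathcal D$. All terms of $\Psi$ are convex, so Lemma~\ref{lem:BCL} yields
\[
\Psi(\bh^\circ)\le\Psi\Big(\frac{\bh+\bh^\circ}2\Big)\le\frac{\Psi(\bh)+\Psi(\bh^\circ)}2-\frac{\kappa(r-1)}4\nm{\bh-\bh^\circ}_{(r)}^2 .
\]
In particular the minimizer is unique. By the choice of $\kappa$ and by \eqref{eq:norms},
\[
\Psi(\bh)\ge\Psi(\bh^\circ)+I\nm{\bh-\bh^\circ}_{(r)}^2\ge\Psi(\bh^\circ)+|(\Phi\bh)_n-(\Phi\bh^\circ)_n|^2 .
\]
Add $\chi_n|(\Phi\bh)_n|^2$ to both sides, use $|a-b|^2+|a|^2\ge|b|^2/2$, and minimize over $\bh$. This gives
\begin{equation}\label{eq:lower}
F_n\ge\Psi(\bh^\circ)+\frac12\chi_n|(\Phi\bh^\circ)_n|^2 .
\end{equation}
Since $|\bh^\circ[n]|\le1$, we may apply \eqref{eq:onesite} with $\boldsymbol z=\bh^\circ[n]$. Write $\E_n$ for the expectation over the variables at frequency $n$. Then \eqref{eq:lower}, \eqref{eq:onesite} and \eqref{eq:upper} give
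\[
\E_ne^{-sF_n}\le\exp\big(-s\Psi(\bh^\circ)-st|\bh^\circ[n]|^2\big)\le e^{-sF_{n-1}} .
\]
Averaging over the remaining variables completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{LiChi} Y. Li and Y. Chi, ``Stable separation and super-resolution of mixture models,'' \emph{Appl. Comput. Harmon. Anal.}, vol. 46, 2019. arXiv:1506.07347.

\bibitem{ChiDaCosta} Y. Chi and M. Ferreira Da Costa, ``Harnessing sparsity over the continuum: Atomic norm minimization for superresolution,'' \emph{IEEE Signal Process. Mag.}, vol. 37, 2020.

\bibitem{CFG} E. J. Cand\`es and C. Fernandez-Granda, ``Towards a mathematical theory of super-resolution,'' \emph{Comm. Pure Appl. Math.}, vol. 67, 2014.

\bibitem{TBSR} G. Tang, B. N. Bhaskar, P. Shah, and B. Recht, ``Compressed sensing off the grid,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.

\bibitem{PKP} C. Poon, N. Keriven, and G. Peyr\'e, ``The geometry of off-the-grid compressed sensing,'' \emph{Found. Comput. Math.}, vol. 23, 2023. arXiv:1802.08464.

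\bibitem{CRT} E. J. Cand\`es, J. Romberg, and T. Tao, ``Robust uncertainty principles: Exact signal reconstruction from highly incomplete frequency information,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.

\bibitem{CandesPlan} E. J. Cand\`es and Y. Plan, ``A probabilistic and RIPless theory of compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.

\bibitem{MRW} S. Mendelson, H. Rauhut, and R. Ward, ``Improved bounds for sparse recovery from subsampled random convolutions,'' \emph{Ann. Appl. Probab.}, vol. 28, 2018.

\bibitem{BIK} W. Burstein, A. Iosevich, and B. Krause, ``Fourier ratio and restricted isometry via entropic descent,'' arXiv:2609.22568, 2026.

\bibitem{Chen} Z. Chen, Y. Zhang, Y. Ji, Z. Dong, and W. Liu, ``A linear sparsity guarantee on random supports for subsampled unitary matrices,'' arXiv:2612.01557, 2026.

\bibitem{CFGnoisy} E. J. Cand\`es and C. Fernandez-Granda, ``Super-resolution from noisy data,'' \emph{J. Fourier Anal. Appl.}, vol. 19, 2013.

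\bibitem{TBR} G. Tang, B. N. Bhaskar, and B. Recht, ``Near minimax line spectral estimation,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.

\bibitem{GMPT} O. Gu\'edon, S. Mendelson, A. Pajor, and N. Tomczak-Jaegermann, ``Majorizing measures and proportional subsets of bounded orthonormal systems,'' \emph{Rev. Mat. Iberoam.}, vol. 24, pp. 1075--1095, 2008. arXiv:0801.3556.

\bibitem{LecueMendelson} G. Lecu\'e and S. Mendelson, ``Sparse recovery under weak moment assumptions,'' \emph{J. Eur. Math. Soc.}, vol. 19, 2017.

\bibitem{Chatterjee} S. Chatterjee, ``A generalization of the Lindeberg principle,'' \emph{Ann. Probab.}, vol. 34, 2006.

\bibitem{ElKaroui} N. El Karoui, D. Bean, P. J. Bickel, C. Lim, and B. Yu, ``On robust regression with high-dimensional predictors,'' \emph{Proc. Natl. Acad. Sci. USA}, vol. 110, 2013.

\bibitem{DonohoStark} D. L. Donoho and P. B. Stark, ``Uncertainty principles and signal recovery,'' \emph{SIAM J. Appl. Math.}, vol. 49, 1989.

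\bibitem{BCL} K. Ball, E. A. Carlen, and E. H. Lieb, ``Sharp uniform convexity and smoothness inequalities for trace norms,'' \emph{Invent. Math.}, vol. 115, 1994.

\bibitem{Ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric Series}, 2nd ed. Cambridge University Press, 1959.

\bibitem{Montgomery} H. L. Montgomery, ``The analytic principle of the large sieve,'' \emph{Bull. Amer. Math. Soc.}, vol. 84, 1978.

\end{thebibliography}

\end{document}
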